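\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\Lv}{\mathrm{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\done}{\hspace*{\fill}$\boxtimes$}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On Schmidt's conjecture in simultaneous Diophantine approximation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badziahin, Pollington and Velani settled Schmidt's conjecture by showing that the sets $\bad(i,j)$ of weighted badly approximable pairs intersect in full dimension along suitable vertical lines. We give a short elementary proof of their theorem, for an arbitrary countable family of weights. The idea is to stay away from rational points and rational lines at the same time. The arithmetic then reduces to two cross products, and the rest to a count of dyadic intervals.
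\end{abstract}

\section{Introduction}

Write $\|x\|$ for the distance from $x\in\RR$ to $\ZZ$, and $\dim$ for Hausdorff dimension. The badly approximable numbers form the set
$$
\bad:=\{x\in\RR:\ \inf_{q\in\NN} q\,\|qx\|>0\},
$$
which is Lebesgue null but, by a theorem of Jarn\'{\i}k, has dimension one. In the plane the two coordinates can be given different weights. For
\begin{equation}\label{weights}
i,j\ge 0,\qquad i+j=1,
\end{equation}
put
$$
\bad(i,j):=\Big\{(x,y)\in\RR^2:\ \inf_{q\in\NN}\, q\max\{\|qx\|^{1/i},\|qy\|^{1/j}\}>0\Big\},
$$
with the usual conventions $\bad(1,0):=\bad\times\RR$ and $\bad(0,1):=\RR\times\bad$. Schmidt's conjecture \cite{Sch83} asserts that any two of these sets have a point in common. Badziahin, Pollington and Velani \cite{BPV} proved it in the following strong form, under a mild restriction on infinite families of weights that was later lifted by An \cite{An1}.

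\begin{theorem}\label{plane}
For any sequence of pairs $(i_t,j_t)$ satisfying \eqref{weights},
$$
\dim\Big(\bigcap_{t=1}^\infty\bad(i_t,j_t)\Big)=2 .
$$
\end{theorem}

\subsection{The main theorem}

Behind Theorem \ref{plane} lies a statement about the vertical lines $\Lv_\theta:=\{\theta\}\times\RR$. Set $\bad(0):=\RR$ and
$$
\bad(i):=\{x\in\RR:\ \inf_{q\in\NN} q^{1/i}\|qx\|>0\}\qquad(0<i\le1).
$$
These sets shrink as $i$ grows, and $\bad(1)=\bad$.

\begin{theorem}\label{main}
Take any sequence of pairs $(i_t,j_t)$ satisfying \eqref{weights}. If $\theta\in\bad(i_t)$ for every $t$, then
$$
\dim\Big(\bigcap_{t=1}^\infty\bad(i_t,j_t)\cap\Lv_\theta\Big)=1 .
$$
In particular, this holds for every $\theta\in\bad(i)$, where $i:=\sup_t i_t$.
\end{theorem}

The main theorem of \cite{BPV} is the last assertion under the extra hypothesis $\liminf_{t}\min\{i_t,j_t\}>0$. In the form above, the result follows from An's theorem \cite{An1} that $\bad(i,j)\cap\Lv_\theta$ is $\frac12$-winning for Schmidt's game when $\theta\in\bad(i)$. Our contribution is a simpler proof of Theorem \ref{main}, which quotes no earlier result. We do not reprove the winning property.

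The original proof removes from $\Lv_\theta$ neighbourhoods of rational \emph{lines}, and needs a delicate count of the lines through a rational point. Moshchevitin \cite{Mo} gave an exposition for $i=j=\frac12$, and Nesharim \cite{Ne} adapted the method to fractal subsets of $\Lv_\theta$. The simplest earlier proof known to us, and the closest to ours, is An's. He removes neighbourhoods of rational \emph{points}, attaches a line to each point by the pigeonhole principle, and shows in eight steps that suitable nearby points carry the same line. He then extracts a regular subtree from the surviving intervals and plays Schmidt's game on it.

Later work establishes winning properties in the whole plane \cite{An2} and, by way of quantitative non-divergence, for vectors of any dimension \cite{BNY}, for matrices \cite{Wu} and on affine subspaces \cite{DS}. The last of these papers assumes a strict inequality for a Diophantine exponent, whereas the condition on $\theta$ in Theorem \ref{main} is also necessary \cite[\S1.3]{BPV}.

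Here we remove neighbourhoods of points \emph{and} of lines, with different constants. If two comparable points lie close together, then the line joining them has already been removed. If two comparable lines lie close together, then so has the point where they meet. Each claim takes one cross product. No pigeonhole argument, transference principle, tree lemma, game or mass distribution is needed. The ingredients that we borrow are identified in \S\ref{strategy}.

\subsection{Theorem \ref{main} $\Longrightarrow$ Theorem \ref{plane}}

This deduction is the one in \cite{BPV}. Marstrand's slicing theorem \cite[p.~99]{Fa} says that if $F\subseteq\RR^2$, $X\subseteq\RR$ is non-empty and $\dim(F\cap\Lv_\theta)\ge s>0$ for all $\theta\in X$, then $\dim F\ge s+\dim X$. By Theorem \ref{main} it applies with $F=\bigcap_t\bad(i_t,j_t)$, $X=\bad$ and $s=1$. Jarn\'{\i}k's theorem, which is the case of the single pair $(0,1)$ in Theorem \ref{main}, now gives $\dim F=2$.

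\medskip
\noindent{\em Notation.} The length of an interval $\Delta$ is $|\Delta|$, and $K\Delta$ is the open interval of length $K|\Delta|$ with the same centre. A \emph{collection} is a set of bounded, non-empty, open intervals.

\section{The overall strategy}\label{strategy}

The proof rests on two independent statements. Theorem \ref{count} says that deleting a sufficiently sparse collection of intervals leaves a set of large dimension. Theorem \ref{arith} says that the intervals coming from rational points and lines are sparse.

\subsection{Sparse collections}

Let $\cC\subseteq\cF$ be collections and let $K>0$. We call $\cC$ \emph{$K$-sparse in $\cF$} if the following two conditions hold.
\begin{itemize}
\item[\bf S1.] $K|\Delta|\le1$ for every $\Delta\in\cC$.
\item[\bf S2.] If $\Delta_1,\Delta_2\in\cC$ have different centres and $\frac12\le|\Delta_1|/|\Delta_2|\le2$, then every $y\in K\Delta_1\cap K\Delta_2$ lies in some $\Delta\in\cF$ with
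$$|\Delta|\ge K\min\{|\Delta_1|,|\Delta_2|\}.$$
\end{itemize}
Thus members of $\cC$ of similar length can crowd together only where a much longer member of $\cF$ is present. Sparseness is preserved when $\cF$ is enlarged.

\begin{theorem}\label{count}
Let $0<s<1$. Let $\cF$ be the union of countably many collections $\cC_a$, where $\cC_a$ is $K_a$-sparse in $\cF$ and
\begin{equation}\label{sum}
\sum_a K_a^{-s}\ <\ \eta(s):=\frac{2-2^s}{64}.
\end{equation}
Then the set $E:=[0,1]\setminus\bigcup_{\Delta\in\cF}\Delta$ satisfies $\dim E\ge s$.
\end{theorem}

\noindent{\em Remark.} Theorem \ref{count} is a convenient form of a known principle. The recursion in its proof is modelled on \cite[\S2.2]{BPV}. Conditions like \eqref{sum}, and the fact that they leave room to avoid a further set of small dimension, are familiar from the potential game and Cantor-winning sets \cite{FSU,BH,BHNS}.

\subsection{The intervals $\Delta(P)$ and $\Delta(L)$}\label{intervals}

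Let $i,j>0$ with $i+j=1$, and let $\theta\in\bad(i)$. Take $0<\eps\le\frac1{16}$ so small that
\begin{equation}\label{theta}
q^{1/i}\|q\theta\|\ge\eps^3\qquad\forall\ q\in\NN.
\end{equation}

A \emph{point} is a triple $P=(p,r,q)\in\ZZ^3$ with $q\ne0$ and $|p-q\theta|<\eps^2|q|^{-i}$. It stands for the rational point $(p/q,r/q)$, which is close to $\Lv_\theta$. Put
$$
\Delta(P):=\{y\in\RR:\ |r-qy|<\eps^2|q|^{-j}\},\qquad\text{so that}\qquad
|\Delta(P)|=\frac{2\eps^2}{|q|^{1+j}}.
$$
Let $\cP$ be the collection of these intervals. If $y$ lies in none of them, then each $q\in\NN$ satisfies $\|q\theta\|\ge\eps^2q^{-i}$ or $\|qy\|\ge\eps^2q^{-j}$. Hence
\begin{equation}\label{isbad}
y\notin\bigcup_{\Delta\in\cP}\Delta\quad\Longrightarrow\quad(\theta,y)\in\bad(i,j).
\end{equation}

A \emph{line} is a triple $L=(A,B,C)\in\ZZ^3$ with $B\ne0$. It stands for the line $Ax+By+C=0$. With $M:=\max\{|A|^{1/i},|B|^{1/j}\}$, put
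$$
\Delta(L):=\{y\in\RR:\ |A\theta+By+C|<\eps^3/M\},\qquad\text{so that}\qquad
|\Delta(L)|=\frac{2\eps^3}{|B|M}.
$$
Since $1\le|B|\le M^j$, there is a unique integer $k\ge0$, the \emph{class} of $L$, with
\begin{equation}\label{class}
2^{-k-1}M^j<|B|\le2^{-k}M^j.
\end{equation}
Let $\cL_k$ be the collection of intervals $\Delta(L)$ with $L$ of class $k$. Neither kind of triple is required to be primitive.

\begin{theorem}\label{arith}
Put
$$
\cF:=\cP\cup\bigcup_{k\ge0}\cL_k\qquad\text{and}\qquad K_k:=\frac{2^{jk}}{16\eps}.
$$
Then $\cP$ is $K_0$-sparse in $\cF$, and $\cL_k$ is $K_k$-sparse in $\cF$ for each $k\ge0$.
\end{theorem}

\noindent{\em Remark.} The intervals $\Delta(L)$, and the sorting of lines by the size of $B$, come from \cite{BPV}. The intervals $\Delta(P)$ are those of An, who also uses the fact that two nearby lines meet at a point removed earlier \cite[proof of Lemma 4.2]{An1}. Treating a system of linear forms together with its transpose goes back to Schmidt \cite{Sch69}, and auxiliary sets are removed in order to sustain an induction in \cite{BNY,Wu}. What we add is that the two kinds of interval control each other directly. If their constants are $c$ and $c'$, then passing from two points to a line requires $Kc^2\ll c'$, and passing from two lines of class $0$ to a point requires $Kc'\ll c$. The choice $c=\eps^2$, $c'=\eps^3$ allows both with $K$ of order $1/\eps$.

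\section{Proof of Theorem \ref{main}: modulo Theorems \ref{count} and \ref{arith}}

Fix $0<s<1$. For each $t\in\NN$ we choose a collection $\cF_t$ with two properties:
\begin{itemize}
\item[(a)] if $y$ lies in no member of $\cF_t$, then $(\theta,y)\in\bad(i_t,j_t)$;
\item[(b)] $\cF_t$ is a countable union of collections that are sparse in $\cF_t$, with constants $K$ satisfying $\sum K^{-s}<2^{-t}\eta(s)$.
\end{itemize}

If $i_t,j_t>0$, take the collection of Theorem \ref{arith}. Then (a) is \eqref{isbad}. The sum in (b) equals
\begin{equation}\label{cost}
(16\eps)^s\Big(1+\frac1{1-2^{-sj_t}}\Big),
\end{equation}
so (b) holds once $\eps=\eps_t$ is small enough.

If $(i_t,j_t)=(1,0)$, then $\theta\in\bad$ and we take $\cF_t$ to be empty.

If $(i_t,j_t)=(0,1)$, take the intervals $\{y:|r-qy|<\eps^2/q\}$ with $r\in\ZZ$ and $q\in\NN$, where $0<\eps\le\frac1{16}$. Then (a) is clear, and so is S1 with $K=1/\eps$. If two of these intervals have lengths within a factor $2$ and their $K$-fold dilates share a point $y$, then
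$$
|r_1q_2-r_2q_1|\le q_2|r_1-q_1y|+q_1|r_2-q_2y|<\eps\Big(\frac{q_2}{q_1}+\frac{q_1}{q_2}\Big)\le3\eps<1,
$$
so their centres agree. Thus S2 holds vacuously, and (b) holds for small $\eps$.

Theorem \ref{count} now applies to $\bigcup_t\cF_t$. Together with (a), it shows that $\bigcap_t\bad(i_t,j_t)\cap\Lv_\theta$ has dimension at least $s$. This set lies on a line and $s<1$ is arbitrary, so its dimension is one. \done

\section{Proof of Theorem \ref{count}}

\subsection{The set $E$ is non-empty}\label{nonempty}

Put $\mu:=2^s\in(1,2)$, and define integers $d_a$ by $2^{d_a+3}\le K_a<2^{d_a+4}$. By \eqref{sum} we have $K_a>64$, so $d_a\ge1$, and also
\begin{equation}\label{sumd}
\sum_a\mu^{-d_a}\le16\sum_aK_a^{-s}<\frac{2-\mu}{4}.
\end{equation}
Say that $\Delta\in\cF$ has \emph{level} $n$ if $2^{-n-1}<|\Delta|\le2^{-n}$. By S1, members of $\cC_a$ have level at least $d_a$.

For $n\ge0$, let $\cJ_n$ be the set of closed dyadic intervals of length $2^{-n}$ in $[0,1]$ that meet no member of $\cF$ of level at most $n$, and put $N_n:=\#\cJ_n$. Then $N_0=1$, and each member of $\cJ_{n+1}$ is a half of a member of $\cJ_n$. By compactness, $E$ is non-empty provided that every $N_n$ is positive.

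\medskip
\noindent{\em Claim. If $n\ge d_a$ and $J\in\cJ_{n-d_a}$, then all members of $\cC_a$ of level $n$ that meet $J$ have the same centre.}

\medskip
Indeed, any such member $\Delta$ satisfies $|J|=2^{d_a-n}<\frac14K_a|\Delta|$, and therefore $J\subset K_a\Delta$. If two of them had different centres, S2 would give a member of $\cF$ that meets $J$ and is longer than $J$. Its level would be less than $n-d_a$, contrary to $J\in\cJ_{n-d_a}$. This proves the claim.

\medskip
Now let $n\ge1$, and let $I$ be a half of a member of $\cJ_{n-1}$ with $I\notin\cJ_n$. Then $I$ meets a member of some $\cC_a$ of level exactly $n$. Hence $1\le d_a\le n$, and $I$ lies in some $J\in\cJ_{n-d_a}$. For given $a$ and $J$, the intervals in the claim all lie in one open interval of length $2^{-n}$, so they account for at most two such $I$. Therefore
\begin{equation}\label{rec}
N_n\ \ge\ 2N_{n-1}-2\sum_{a:\,d_a\le n}N_{n-d_a}.
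\end{equation}
We deduce by induction that $N_n\ge\mu N_{n-1}$ for all $n\ge1$. If this holds for all smaller indices, then $N_{n-d}\le\mu^{1-d}N_{n-1}\le2\mu^{-d}N_{n-1}$ for $1\le d\le n$. So \eqref{rec} and \eqref{sumd} give
$$
N_n\ \ge\ \Big(2-4\sum_a\mu^{-d_a}\Big)N_{n-1}\ \ge\ \mu N_{n-1}.
$$
Thus $N_n\ge\mu^n>0$ for all $n$, and $E\ne\emptyset$.

\subsection{The dimension of $E$}

Suppose that $\dim E<s$. Then $E$ can be covered by open intervals $U_1,U_2,\dots$ with
$$
\sum_m|U_m|^s<\eta(s)-\sum_aK_a^{-s}.
$$
Add these intervals to $\cF$. Each one-element collection $\{U_m\}$ is $|U_m|^{-1}$-sparse, so the enlarged collection still satisfies the hypotheses of the theorem. But it covers $[0,1]$, which \S\ref{nonempty} has shown to be impossible. \done

\section{Proof of Theorem \ref{arith}}

For a point $P$ we have $K_0|\Delta(P)|\le\eps/8$. For a line $L$ of class $k$, \eqref{class} gives $2^{jk}\le2^k\le M^j\le M$, and so $K_k|\Delta(L)|\le\eps^2/8$. This proves S1.

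To prove S2, fix $y\in\RR$. For integer triples $P=(p,r,q)$ and $L=(A,B,C)$ write
$$
u:=p-q\theta,\qquad v:=r-qy,\qquad w:=A\theta+By+C,
$$
and likewise with subscripts. The line through two points and the point on two lines are both given by the cross product in $\ZZ^3$. Expanding the right-hand sides below shows that if $L=P_1\times P_2$, then
\begin{equation}\label{join}
A=v_1q_2-v_2q_1,\qquad B=q_1u_2-q_2u_1,\qquad w=u_1v_2-u_2v_1,
\end{equation}
and that if $P=L_1\times L_2$, then
\begin{equation}\label{meet}
u=B_1w_2-B_2w_1,\qquad v=w_1A_2-w_2A_1,\qquad q=A_1B_2-A_2B_1.
\end{equation}

\subsection{Two points give a line}

Let $P_1,P_2$ be points whose intervals have different centres and lengths within a factor $2$, and suppose that $y\in K_0\Delta(P_1)\cap K_0\Delta(P_2)$. We may assume that $Q:=|q_1|\ge|q_2|$. The condition on the lengths gives $|q_2|\ge Q/2$. Hence, for $m=1,2$,
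$$
|q_m|\le Q,\qquad |u_m|<2\eps^2Q^{-i},\qquad |v_m|<2K_0\eps^2Q^{-j}=\tfrac18\eps\,Q^{-j}.
$$
By \eqref{join}, the triple $L:=P_1\times P_2$ satisfies
$$
|A|<Q^i,\qquad|B|<4\eps^2Q^j,\qquad|w|<\eps^3/Q.
$$
Also $A=r_1q_2-r_2q_1\ne0$, because the centres $r_m/q_m$ differ. Thus $1\le M\le Q$ and $|w|<\eps^3/M$. If $B=0$, this reads $|A\theta+C|<\eps^3|A|^{-1/i}$, contrary to \eqref{theta}. So $L$ is a line and $y\in\Delta(L)$. Finally,
$$
\frac{|\Delta(L)|}{|\Delta(P_1)|}=\frac{\eps\,Q^{1+j}}{|B|M}>\frac1{4\eps}>K_0 .
$$
This proves S2 for $\cP$.

\subsection{Two lines give a point}

Let $L_1,L_2$ be lines of class $k$ whose intervals have centres $y_1\ne y_2$ and lengths within a factor $2$, and suppose that $y\in K_k\Delta(L_1)\cap K_k\Delta(L_2)$. We may assume that $Q:=M_1\ge M_2$. By \eqref{class} and the condition on the lengths,
\begin{equation}\label{heights}
2^{-k-1}Q^{1+j}<|B_1|M_1\le2|B_2|M_2\le2^{1-k}M_2^{1+j},
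\end{equation}
so $M_2\ge Q/4$. Hence, for $m=1,2$,
$$
|A_m|\le Q^i,\qquad|B_m|\le2^{-k}Q^j,\qquad|w_m|<\frac{4K_k\eps^3}{Q}=\frac{2^{jk}\eps^2}{4Q}.
$$
Put $T:=2^{1-k}Q$. By \eqref{meet}, the triple $P:=L_1\times L_2$ satisfies $|q|\le T$ and
$$
|u|<\tfrac12\eps^2(2^{k}Q)^{-i}\le\eps^2T^{-i},\qquad
|v|<\tfrac12\eps^2(2^{-k}Q)^{-j}\le\eps^2T^{-j}.
$$
Since $w_m=B_m(y-y_m)$, we also have $u=B_1B_2(y_1-y_2)\ne0$. As $Q\ge1$, it follows that $0<|p-q\theta|<1$, which forces $q\ne0$. So $P$ is a point and $y\in\Delta(P)$. Finally, by the first inequality in \eqref{heights},
$$
\frac{|\Delta(P)|}{|\Delta(L_1)|}=\frac{|B_1|M_1}{\eps\,|q|^{1+j}}>\frac{2^{-k-1}Q^{1+j}}{\eps\,T^{1+j}}=\frac{2^{jk}}{2^{2+j}\eps}>K_k .
$$
This proves S2 for $\cL_k$, and with it Theorem \ref{arith}. \done

\end{document}
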